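# Irreducible charged lepton flavor violation in minimal 3-loop neutrino mass models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical scans have found that the cocktail, Krauss–Nasri–Trodden (KNT) and Aoki–Kanemura–Seto (AKS) models satisfy flavor constraints only after tuning. It has also been argued that finer tuning can always suppress charged lepton flavor violation further. We show that this is impossible in each of the three models. For the cocktail model we write the 3-loop integral in a manifestly positive form and bound it in closed form for all scalar masses. This gives an explicit lower bound on three-body $\tau$ decays for either mass ordering, any phases and any lightest neutrino mass. For the KNT model we derive a lower bound on $\mu\to e\gamma$ that has no blind spot and holds for any number of singlet fermions. For the AKS model with three singlets we prove that the 1-loop flavor violating amplitudes cannot all vanish.

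## 1 Introduction

Neutrino masses may be small because they are induced by loops, see [1] for a review. At three loops the suppression is so strong that sizable Yukawa couplings are needed, and charged lepton flavor violation (CLFV) becomes a sensitive test. The standard examples are the cocktail [2], KNT [3] and AKS [4] models.

Cepedello, Hirsch, Rocha-Morán and Vicente [5] scanned these three models and found that only narrow regions survive. They also concluded that CLFV searches by themselves can never exclude the models, since the rates could be lowered at will by tuning. Deciding this question requires control of all cancellations and of the loop functions at all masses, which a scan does not provide.

For the cocktail model, the 3-loop amplitude was derived in [2,6] and has been evaluated numerically. The texture $\mathcal M_{ee}\simeq\mathcal M_{e\mu}\simeq0$ and its consequences for $\mu\to e\gamma$ and $\tau^-\to e^+\mu^-\mu^-$ were studied in [6–9]. Ref. [8] expects, from the couplings found in [2], that improved searches will test the model. To our knowledge, no bound on the loop function for general masses is known, and hence no general lower bound on CLFV.

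The closest earlier result is that of Seto, Shindou and Tsuyuki [10] for the KNT model. They bounded its loop function and deduced lower bounds on $\ell_i\to\ell_j\gamma$, and we follow this strategy. Their bounds are proportional to $|\mathcal M_{\tau\tau}|^4$, which can vanish for inverted ordering. For the AKS model, benchmark points with suppressed CLFV were given in [11,12]. Lower bounds independent of the Majorana phases are known in the type-II seesaw [13], whose flavor structure is different.

Our main result is the lower bound for the cocktail model, Eqs. (10) and (11), evaluated in Table 1. For the KNT model, Eq. (18) removes the blind spot of [10]. We also correct the normalization used there, which raises the bound for normal ordering by six orders of magnitude. For the AKS model we show that tuning away the photon penguins leaves box contributions that obey the same flavor inequality as the cocktail model.

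Section 2 fixes the conventions. Sections 3, 4 and 5 treat the three models, and Section 6 discusses the scope of the results. The loop integrals are handled in Appendix A.

## 2 Notation and conventions

The charged lepton mass matrix is $\hat m={\rm diag}(m_e,m_\mu,m_\tau)$, and the neutrino mass matrix is

$$\mathcal M=U^*\,{\rm diag}(m_{\nu_1},m_{\nu_2},m_{\nu_3})\,U^\dagger .$$

We use the standard parametrization of $U$, and write NO and IO for normal and inverted ordering. All three CP phases are free. The other oscillation parameters vary independently in the ranges

$$
\begin{gathered}
0.275\le s_{12}^2\le0.345,\qquad 0.43\le s_{23}^2\le0.60,\qquad 0.020\le s_{13}^2\le0.0245,\\
6.9\le \frac{\Delta m^2_{21}}{10^{-5}\,{\rm eV}^2}\le8.1,\qquad 2.42\le\frac{\Delta m^2_{\rm Atm}}{10^{-3}\,{\rm eV}^2}\le2.61 ,
\end{gathered}\tag{1}
$$

where $\Delta m^2_{\rm Atm}$ is the largest splitting. These ranges contain the $3\sigma$ intervals of [14].

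Loop momenta are Euclidean, with $\int_k\equiv\int d^4k/\pi^2$. We take $v=246.2$ GeV and $m_W=80.4$ GeV. As in [5,6,10], each amplitude is computed at its leading loop order, and charged lepton masses are dropped from loop denominators. All statements below refer to this approximation.

## 3 Cocktail model

### 3.1 The model

The new fields are an inert doublet $\eta$ and a singly charged singlet $S$, both odd under a $\mathbb Z_2$ parity, and an even doubly charged singlet $\rho$. In the conventions of [5], the relevant terms are

$$-\mathcal L\supset h_{ij}\,\overline{e^c_{Ri}}\,e_{Rj}\,\rho+\mu_1H\eta S^*+\tfrac12\mu_2\,\rho S^*S^*+\kappa\,H\eta S\rho^*+\tfrac12\lambda_5(H\eta^*)^2+{\rm h.c.}$$

The neutral components of $\eta$ have masses $m_R$ and $m_I$, with $|m_R^2-m_I^2|=|\lambda_5|v^2$. The fields $\eta^+$ and $S^+$ mix by an angle $\beta$ into states of masses $m_+\le M$. We denote the mass of $\rho$ by $m$ and define

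$$\bar m=\max(m,M),\qquad \hat\mu_1=|\mu_1|/M,\qquad \hat\mu_2=|\mu_2|/\bar m .$$

The off-diagonal entry of the singly charged mass matrix is $\mu_1v/\sqrt2$. Hence $M^2\ge\sqrt2|\mu_1|v$, that is,

$$\hat\mu_1\le M/(\sqrt2\,v).\tag{2}$$

#### Neutrino masses

The 3-loop mass matrix is

$$\mathcal M_{ij}=\frac{\lambda_5F_{\rm Cocktail}}{(16\pi^2)^3}\,\frac{m_ih_{ij}m_j}{m},\qquad \xi\equiv|\lambda_5F_{\rm Cocktail}| .\tag{3}$$

The loop function is given in Appendix A.1.

### 3.2 Results

We first bound CLFV from below at fixed $\xi$, and then bound $\xi$ from above.

Consider the adjugate of $\mathcal M$. Up to an overall phase it equals $N=U\,{\rm diag}(\nu_1,\nu_2,\nu_3)\,U^T$, where $\nu_i$ is the product of the two neutrino masses other than $m_{\nu_i}$. The off-diagonal part of its $\tau$ column has squared norm

$$\mathcal S^2=|\mathcal M_{e\mu}\mathcal M_{\mu\tau}-\mathcal M_{e\tau}\mathcal M_{\mu\mu}|^2+|\mathcal M_{e\tau}\mathcal M_{e\mu}-\mathcal M_{ee}\mathcal M_{\mu\tau}|^2 .\tag{4}$$

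Set $w_i=|U_{\tau i}|^2$. Rotating the vector $Ne_\tau-N_{\tau\tau}e_\tau$ with $U^\dagger$ gives

$$\mathcal S^2=\sum_i|\nu_iU_{\tau i}-N_{\tau\tau}U^*_{\tau i}|^2\ \ge\ \sum_iw_i\,(\nu_i-|N_{\tau\tau}|)^2 .\tag{5}$$

Let $a<b<c$ be the three neutrino masses, with corresponding weights $w_a,w_b,w_c$. Drop the middle term of the last sum and minimize over $|N_{\tau\tau}|$. The result is $b^2(c-a)^2\,w_aw_c/(w_a+w_c)$. The identity

$$b^2(c-a)^2=(b^2-a^2)(c^2-b^2)+(b^2-ac)^2$$

then gives

$$\mathcal S^2\ \ge\ \frac{w_aw_c}{w_a+w_c}\,\Delta m^2_{21}\,(\Delta m^2_{\rm Atm}-\Delta m^2_{21}).\tag{6}$$

The right-hand side depends neither on the Majorana phases nor on the lightest mass.

In both orderings one of the two weights is $w_3=c_{13}^2c_{23}^2\ge0.39$. The other is at least $(s_{12}s_{23}-c_{12}c_{23}s_{13})^2\ge0.059$. Therefore, throughout the ranges (1),

$$\mathcal S>9.0\times10^{-5}\ {\rm eV}^2 .\tag{7}$$

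Each of the four products in Eq. (4) fixes the rate of a tree-level $\tau$ decay. Exchange of $\rho$ gives [15]

$${\rm Br}(\tau^-\to\ell_j^+\ell_k^-\ell_l^-)=\frac{b_\tau\,|h_{\tau j}h_{kl}|^2}{2(1+\delta_{kl})\,G_F^2m^4}.\tag{8}$$

Here $b_\tau=0.178$ for massless final states. We use $b_\tau\ge0.16$, which allows for the muon masses. Define

$$
\begin{aligned}
R={}&{\rm Br}(\tau^-\to e^+\mu^-\mu^-)+{\rm Br}(\tau^-\to\mu^+\mu^-e^-)\\
&+\frac{m_e^2}{m_\mu^2}\Big[{\rm Br}(\tau^-\to\mu^+e^-e^-)+{\rm Br}(\tau^-\to e^+e^-\mu^-)\Big].
\end{aligned}
$$

Inserting Eq. (3) in Eq. (4), we find

$$\mathcal S^2\le\frac{\xi^4m_e^2m_\mu^4m_\tau^2}{(16\pi^2)^{12}m^4}\Big[\big(|h_{e\tau}h_{\mu\mu}|+|h_{\mu\tau}h_{e\mu}|\big)^2+\frac{m_e^2}{m_\mu^2}\big(|h_{\mu\tau}h_{ee}|+|h_{e\tau}h_{e\mu}|\big)^2\Big].\tag{9}$$

By Eq. (8) and the Cauchy–Schwarz inequality, the square bracket is at most $6G_F^2m^4R/b_\tau$. Thus

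$$\boxed{\,R\ \ge\ \frac{b_\tau\,(16\pi^2)^{12}\,\mathcal S^2}{6\,G_F^2\,m_e^2m_\mu^4m_\tau^2\;\xi^4}\ >\ \frac{3.7}{\xi^4}\,}\tag{10}$$

No texture has been assumed. The Belle limits on the first two modes are $1.7\times10^{-8}$ and $2.7\times10^{-8}$ [16], and those of Belle II are similar [17]. They give $R\lesssim4.4\times10^{-8}$, so every viable point has $\xi>95$.

We now turn to the loop function. Define

$$B=\frac23\ln\Big(1+\frac{m^2}{|\lambda_5|v^2}\Big)+\frac{17}{4},\qquad \Gamma=\sqrt B+\frac{6m_W}{\sqrt{M\min(m,M)}} .$$

In Appendix A.1 we prove that, for all scalar masses and any mixing angle,

$$\boxed{\,|F_{\rm Cocktail}|\ \le\ 2\hat\mu_1^2\hat\mu_2\,\Gamma^2+4|\kappa|\hat\mu_1\Big[B+6(\pi+\Gamma)\frac{m_W}{m}\Big]\,}\tag{11}$$

We also show there that the logarithm cannot be removed. For a light doublet and $m=M\to\infty$, the $\kappa$ term grows logarithmically, with a coefficient of at least $\pi^2/6-1\simeq0.645$ in place of $2/3$. The value $F_{\rm Cocktail}\simeq192$, found in [5] at $m=800$ GeV, is therefore not a bound for heavier $\rho$.

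To combine Eqs. (10) and (11), suppose that

$$|\lambda_5|,\ |\kappa|,\ |h_{ij}|\le x,\qquad \hat\mu_1,\hat\mu_2\le x_\mu,\qquad m\ge800\ {\rm GeV}.$$

The last condition is the collider limit adopted in [5]. Treating $M\le m$ and $M>m$ separately, Eq. (2) gives

$$\hat\mu_1\Gamma\le G\equiv x_\mu\sqrt B+\max\big(1.39,\ 0.92\sqrt{x_\mu}\big).$$

Both $|\lambda_5|B$ and $|\lambda_5|\sqrt B$ increase with $|\lambda_5|$. We may therefore evaluate $B$ at $|\lambda_5|=x$, and obtain

$$\xi\le\Xi(m)\equiv2xx_\mu G^2+4x^2\Big[x_\mu B+6(\pi x_\mu+G)\frac{m_W}{m}\Big].\tag{12}$$

Eqs. (7) and (9), with $|h_{ij}|\le x$, also imply $m<121\,x\,\xi$ GeV. Since $\Xi(m)/m$ decreases with $m$, this bounds $m$ from above, and so cuts off the logarithm.

Table 1 lists the results. Each mass $m_*$ in the table satisfies $121\,x\,\Xi(m_*)\ {\rm GeV}<m_*$. To bound $\Xi$ below $m_*$, split the range at 2, 5 and 10 TeV. On each interval, take $B$ at the upper end and $m_W/m$ at the lower end.

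| $x$ | $x_\mu$ | $m<m_*$ | $\xi<$ | $R>$ |
|---|---|---|---|---|
| $1$ | $1$ | $10$ TeV | $80$ | $9\times10^{-8}$ |
| $2$ | $2$ | $300$ TeV | $1040$ | $3\times10^{-12}$ |
| $4\pi$ | $4$ | $2\times10^5$ TeV | $9.4\times10^4$ | $4\times10^{-20}$ |

**Table 1:** Bounds in the cocktail model. They hold for both orderings, all phases, any lightest neutrino mass and all masses of the $\mathbb Z_2$-odd scalars.

The first row is excluded by $\tau$ decays alone. The last row corresponds to the coupling limits of [5]. Even there CLFV cannot be made arbitrarily small, although the bound is far below experimental reach.

## 4 KNT model

### 4.1 The model

The model contains two singly charged singlets, $X$ and $S$, and Majorana singlets $N_a$ with masses $M_a$. The fields $S$ and $N_a$ are $\mathbb Z_2$-odd. We allow any number of $N_a$. The interactions are

$$-\mathcal L\supset f_{ij}\,\overline{L_i^c}L_j\,X+g^*_{ia}\,\overline{N_a^c}\,e_{Ri}\,S+\tfrac14\lambda_S(XS^*)^2+{\rm h.c.},$$

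with $f$ antisymmetric. We define

$$\bar f^2=\sum_{i<j}|f_{ij}|^2,\qquad \bar g^2=\max_i\sum_a|g_{ia}|^2 .$$

#### Neutrino masses

As shown in Appendix A.2,

$$\mathcal M=\frac{4\lambda_S}{(16\pi^2)^3}\,f\,\hat m\,g\,J\,g^T\hat m\,f^T,\qquad J={\rm diag}(J_a),\qquad 0\le J_a<\frac{8.4}{m_X}.\tag{13}$$

The constant 8.4 is taken from [10].

### 4.2 Results

Write $f_{ij}=\bar f\,\epsilon_{ijk}u_k$, with $u$ a unit vector. Then $\mathcal Mu=0$, as in the Zee–Babu model [18]. Hence $|u_i|=|U_{i1}|$ for NO and $|u_i|=|U_{i3}|$ for IO.

Let $Q=f\hat mg/\bar f$. Column $i$ of $f/\bar f$ has norm $\sqrt{1-|u_i|^2}$, and each row of $g$ has norm at most $\bar g$. The triangle inequality gives $\|Q^Te_\tau\|\le\bar gA$ and $\|Q\|\le\bar gA'$, where

$$A=m_\mu|u_e|+m_e|u_\mu|,\qquad A'=\sum_im_i\sqrt{1-|u_i|^2}.$$

Eq. (13) then implies

$$|\mathcal M_{\tau\tau}|\le ZA^2,\qquad \|\mathcal Me_\tau\|\le ZAA',\qquad Z\equiv\frac{33.6\,|\lambda_S|\bar f^2\bar g^2}{(16\pi^2)^3\,m_X}.\tag{14}$$

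The first inequality is the one used in [10], here with $m_e$ retained. The second removes the blind spot, because $\|\mathcal Me_\tau\|^2=\sum_im_{\nu_i}^2|U_{\tau i}|^2$ allows no cancellation.

The $X$ and $S$ loops generate dipoles of opposite chirality, which do not interfere. Keeping only the $X$ loop [10,15], we have

$${\rm Br}(\mu\to e\gamma)\ge\frac{\alpha\,\bar f^4|u_eu_\mu|^2}{48\pi G_F^2m_X^4}\ge3.55\times10^5\,|u_eu_\mu|^2\left(\frac{1.17\times10^5\ {\rm GeV}\times Z}{|\lambda_S|\bar f\bar g^2}\right)^4 .\tag{15}$$

For NO, the ranges (1) give $0.638\le|u_e|^2\le0.711$, $|u_\mu|\ge0.228$ and $A\le1.004\,m_\mu|u_e|$. They also give $|U_{\tau2}|^2\le0.507$, so that

$$|\mathcal M_{\tau\tau}|\ge m_{\nu_3}|U_{\tau3}|^2-m_{\nu_2}|U_{\tau2}|^2\ge14.6\ {\rm meV}.$$

The first inequality in Eq. (14) yields

$$Z\ge1.29\times10^{-9}\ {\rm GeV}^{-1}/|u_e|^2 .\tag{16}$$

For IO we have $|u_e|=s_{13}$, $|u_\mu|^2\ge0.419$ and $1-|u_\tau|^2\ge0.441$. It follows that

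$$A\le1.027\,m_\mu s_{13},\qquad A'\le1.90\ {\rm GeV}\sqrt{1-|u_\tau|^2},\qquad \|\mathcal Me_\tau\|\ge48.3\ {\rm meV}\sqrt{1-|u_\tau|^2}.$$

The second inequality in Eq. (14) yields

$$Z\ge2.34\times10^{-10}\ {\rm GeV}^{-1}/s_{13}.\tag{17}$$

Inserting these bounds in Eq. (15), we obtain for all masses and phases

$$\boxed{\,{\rm Br}(\mu\to e\gamma)>\frac{1}{(|\lambda_S|\bar f\bar g^2)^4}\times\begin{cases}2.6\times10^{-11}&\text{(NO)}\\ 3.4\times10^{-12}&\text{(IO)}\end{cases}}\tag{18}$$

Ref. [10] assumes $|\lambda_S|,|2f_{ij}|,|g_{ia}|\le1$. This gives $\bar f^2\le0.392$ for NO and $\bar f^2\le0.513$ for IO. With two contributing singlets, Eq. (18) gives $1.0\times10^{-11}$ and $8\times10^{-13}$, respectively. The values in [10] are $5\times10^{-18}$ and $1.1\times10^{-13}$, and they refer to best-fit oscillation parameters.

With three contributing singlets, our bounds are $2.0\times10^{-12}$ and $1.59\times10^{-13}$. The MEG II limit is $1.5\times10^{-13}$ [19]. The three-singlet model with these coupling limits is therefore excluded for both orderings and all phases, though only narrowly for IO.

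## 5 AKS model

### 5.1 The model

The AKS model has two Higgs doublets with flavor diagonal lepton couplings. Its $\mathbb Z_2$-odd sector contains a real scalar $\varphi$, a charged singlet $S$ and three Majorana singlets $N_a$. Lepton flavor is violated only by the coupling $Y^*_{ai}\,\overline{N^c_a}\,e_{Ri}\,S$.

#### Neutrino masses

In the notation of [5],

$$\mathcal M=\hat m\,Y^T\mathcal F\,Y\hat m,\qquad \mathcal F={\rm diag}(\mathcal F_a),\qquad \mathcal F_a=\frac{\kappa^2\tan^2\beta\;F_{\rm AKS}}{(16\pi^2)^3M_a}.\tag{19}$$

Here $\kappa$ is the coefficient of $\Phi_1\Phi_2S^*\varphi$, and $\tan\beta$ is the ratio of the doublet vacuum expectation values. We only need that $\mathcal F_a$ is continuous in the parameters and depends on $a$ only through $M_a$.

### 5.2 Results

At one loop, CLFV arises from dipole, charge radius and box operators. The first two have coefficients proportional to

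$$D=Y^\dagger d\,Y,\qquad P=Y^\dagger p\,Y,$$

where $d$ and $p$ are positive diagonal matrices of loop functions. The dipole is probed by $\ell_i\to\ell_j\gamma$. The charge radius is probed by $\mu\to e$ conversion and semileptonic $\tau$ decays. Appendix A.3 shows that $p_a/d_a$ increases strictly with $M_a$.

Suppose that all off-diagonal entries of $D$ and $P$ have been tuned to zero. No row of $\mathcal M$ vanishes, so no column of $Y$ vanishes and $D$ is positive definite. The $3\times3$ matrix $W=d^{1/2}YD^{-1/2}$ is then unitary, and

$$W^\dagger(p/d)\,W=D^{-1/2}PD^{-1/2}$$

is diagonal. Each column of $W$ is thus an eigenvector of $p/d$. In other words, each flavor couples only to singlets of a single mass.

If two flavors $i$ and $j$ are attached to different masses, Eq. (19) gives $\mathcal M_{ij}=0$. Since $W$ is invertible, every mass is attached to some flavor. Unequal singlet masses would therefore make $\mathcal M$ block diagonal, which the measured mixing angles exclude. Hence all $M_a$ equal a common value $M_N$, and $Y^\dagger Y$ is diagonal.

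The boxes without Majorana mass insertions depend only on $Y^\dagger Y$, so they now conserve flavor. The remaining box has the form of tree-level $\rho$ exchange (Appendix A.3). Up to complex conjugation, it is obtained by the replacement

$$\frac hm\ \to\ \sqrt{\frac{M_N^2D_0}{32\pi^2}}\;Y^TY,\qquad D_0=\int_q\frac1{(q^2+M_N^2)^2(q^2+m_S^2)^2}.\tag{20}$$

At the same time $\mathcal M=\mathcal F_1\,\hat m\,Y^TY\hat m$. The derivation of Eq. (10) applies unchanged, and gives

$$R>\frac{3.7}{\xi_{\rm AKS}^4},\qquad \xi_{\rm AKS}=|\kappa^2\tan^2\beta\;F_{\rm AKS}|\sqrt{\frac{32\pi^2}{M_N^4D_0}} .\tag{21}$$

Thus no choice of masses, phases or Yukawa couplings cancels all 1-loop CLFV amplitudes.

Now restrict the masses to a closed bounded interval of positive values, and bound the couplings and $\tan\beta$. The points that fit the ranges (1) form a compact set. The sum of the squared CLFV amplitudes is continuous and nowhere zero on this set, so it has a strictly positive minimum.

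## 6 Discussion

Tuning can remove individual CLFV channels in the minimal 3-loop models, but it cannot remove all of them. In the cocktail and KNT models, limits on the couplings translate into the explicit lower bounds of Table 1 and Eq. (18). Neither bound uses dark matter, electroweak precision data, vacuum stability or neutrinoless double beta decay. Imposing such constraints can only raise the minimal rates.

The results have the following limitations.

- They hold at leading loop order, without resummation of logarithms. For couplings near $4\pi$, higher orders may be large.
- Table 1 assumes $m\ge800$ GeV. A lighter $\rho$ may escape collider searches if it decays mainly to $e\tau$ [8]. Eqs. (10) and (11) remain valid in that case, but the table must be re-evaluated.
- Eq. (11) is nearly optimal in the leading logarithm of its $\kappa$ term, but not in its constant terms. At the benchmark of [5] it exceeds the numerical value by about a factor of ten. The true minimal rates may lie well above Table 1.
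- For the AKS model, Eq. (21) applies where the flavor violating penguins vanish. Elsewhere we have shown that a positive minimum exists on compact parameter ranges, but we have not determined its size.

Finally, Eq. (10) uses only the flavor structure of Eq. (3). It therefore applies to every model in which a single doubly charged singlet generates $\mathcal M_{ij}\propto m_ih_{ij}m_j$, including the other models of this class in [8].

## Appendix A: Loop integrals

### A.1 Cocktail model

**The amplitude.** In unitary gauge, the neutral inert scalar carries momentum $q$ and the two singly charged scalars carry $p_1$ and $p_2$. Define

$$\Delta(t)=\frac1{(t+m_R^2)(t+m_I^2)},\qquad d_S(s)=\frac1{(s+m_+^2)(s+M^2)},\qquad d_\eta(s)=\frac{\cos^2\beta}{s+m_+^2}+\frac{\sin^2\beta}{s+M^2}.$$

On each side of the diagram, the $W$ propagator, the lepton denominator and the scalar vertex momentum combine into $V/m_W^2$, where

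$$V(p,q)=E\,\big[m_W^2(p+q)+(p^2-q^2)\,k\big],\qquad E=\frac1{k^2(k^2+m_W^2)},\qquad k=p-q .$$

For vector functions of $(p,q)$, let

$$\langle A,A'\rangle=\int_q\Delta(q^2)\int_{p_1}\int_{p_2}\frac{A(p_1,q)\cdot A'(p_2,q)}{(p_1-p_2)^2+m^2}.$$

This is an inner product, because the $\rho$ propagator is positive in position space. Set $I_{ab}=\langle d_aV,d_bV\rangle$, with $d_a$ evaluated at $p^2$.

The remaining factors are:

- $2h_{ij}m_im_j$ from the lepton line;
- $(g_2^2/2)^2/m_W^4=4/v^4$ from the gauge couplings;
- $\lambda_5v^2/2$ from the neutral line;
- $\mu_1v/\sqrt2$ for each $S$–$\eta$ transition;
- $\mu_2$ or $\kappa v/\sqrt2$ at the $\rho$ vertex, the latter with two orientations.

Up to the phases of the two terms, this gives

$$F_{\rm Cocktail}=2m\,\big(\mu_2\mu_1^2\,I_{SS}+2\kappa\mu_1\,I_{S\eta}\big).\tag{22}$$

The normalization agrees with Eq. (A4) of [6] and with the dimension-5 prefactors in [5].

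**Angular integration.** We use the standard Gegenbauer expansion [20]. In scalar expressions $p$ and $q$ now denote moduli. Put $s=p^2$, $t=q^2$ and $r=\min(p,q)/\max(p,q)$, and let $s_<$ and $s_>$ be the smaller and larger of $s_1,s_2$. Define $\sigma,z\in(0,1)$ and $\zeta$ by

$$\sigma+\frac1\sigma=\frac{s+t+m_W^2}{pq},\qquad z+\frac1z=\frac{s_1+s_2+m^2}{p_1p_2},\qquad \zeta=\frac z{p_1p_2}.$$

These definitions imply

$$\sigma<r,\qquad m_W^2=pq\,\frac{(r-\sigma)(1-r\sigma)}{r\sigma},\qquad z^2\le\frac{s_<}{s_>},\qquad m^2\zeta=(1-s_1\zeta)(1-s_2\zeta).\tag{23}$$

In particular, $\zeta\le1/(s_>+m^2)$ and $\zeta/(1-z^2)\le1/m^2$.

Let $\Pi_n$ project on harmonics of degree $n$ on the unit sphere $S^3$. Its kernel is $(n+1)U_n(\cos\theta)$, where $U_n$ is a Chebyshev polynomial of the second kind. As angular kernels,

$$\frac1{(p_1-p_2)^2+m^2}=\sum_n\frac{\zeta z^n}{n+1}\,\Pi_n,\qquad E=\sum_ne_n\Pi_n,\qquad e_n=\frac1{m_W^2\,pq}\int_\sigma^ry^n\,dy .$$

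Multiplication by the unit vector $\hat x^\mu$ changes $n$ by $\pm1$. The recurrence $2\cos\theta\,U_n=U_{n+1}+U_{n-1}$ gives

$$\sum_\mu{\rm Tr}\,(\Pi_n\hat x^\mu\Pi_{n+1}\hat x^\mu)=\tfrac12(n+1)(n+2).$$

The $(n,n+1)$ block of $V^\mu$ is $v_n(p,q)\,\Pi_n\hat x^\mu\Pi_{n+1}$, with

$$v_n(p,q)=\frac1{m_W^2\,pq}\int_\sigma^rdy\;y^n\big[m_W^2(py+q)+(s-t)(py-q)\big].\tag{24}$$

The $(n+1,n)$ block has coefficient $v_n(q,p)$. Taking the trace performs all angular integrals:

$$
\begin{aligned}
I_{ab}&=\int_0^\infty dt\,ds_1\,ds_2\;t\Delta(t)\;s_1d_a(s_1)\;s_2d_b(s_2)\;K,\\
K&=\frac\zeta2\sum_{n\ge0}z^n\big[(n+2)\,v_n(p_1,q)\,v_n(p_2,q)+(n+1)\,z\,v_n(q,p_1)\,v_n(q,p_2)\big].
\end{aligned}\tag{25}
$$

**Positivity.** For $p\le q$, both terms in the bracket of Eq. (24) are non-negative. For $p>q$, the second term is at least $-p^2q(r-\sigma)(1-r^2)/r$. The first is at least $m_W^2q=p^2q(r-\sigma)(1-r\sigma)/\sigma$, which is larger in magnitude because $\sigma<r$.

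The bracket is therefore always non-negative. Hence $0\le v_n\le r^nv_0$, and every term in Eq. (25) is non-negative. Direct integration gives

$$q\,v_0(p,q)=\theta(q-p)(1-r^2)+\chi,\qquad \chi=\frac{r(r-\sigma)}2\Big[3+\frac{\sigma(r-\sigma)}{1-r\sigma}\Big],\tag{26}$$

and $0\le\chi\le2r(r-\sigma)\le2t\,m_W^2e_0$.

Split $V=V^L+V^T$ into parts parallel and orthogonal to $k$:

$$V^L=(s-t)\,k/k^4,\qquad V^T=2m_W^2E\,q_\perp .$$

Since $V^L$ is the limit of $V$ as $m_W\to0$, its coefficients are $v_n^L=\theta(q-p)\,r^n(1-r^2)/q$. Consequently $v_n^T\le r^n\chi/q$.

**Longitudinal part.** With $y=zr_1r_2$, the series in Eq. (25) sums to

$$K^{LL}=\frac{(1-r_1^2)(1-r_2^2)}{(1-y)^2}\Big[\theta(s_<-t)\,\frac{\zeta^2}2+\theta(t-s_>)\,\frac\zeta t\Big(1-\frac y2\Big)\Big].$$

In both regions $y\le\min(r_1^2,r_2^2)$. Thus $K^{LL}\le\zeta^2/2$ in the first region, and $K^{LL}\le(\zeta/t)(1-s_>/2t)$ in the second.

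Also $t\Delta\le1/(t+|\lambda_5|v^2)$. Writing $L=\ln(1+m^2/|\lambda_5|v^2)$ and $\ln_+=\max(\ln,0)$, we obtain

$$\int dt\;t\Delta\,K^{LL}\le\frac{\zeta^2}2\Big(L+\ln_+\frac{s_<}{m^2}\Big)+\frac{3\zeta}{4s_>}.\tag{27}$$

By Eq. (23), $s_2=1/\zeta-m^2/(1-s_1\zeta)$. Using $\zeta$ as the integration variable gives

$$\int ds_2\,\frac{\zeta^2}2=\int_0^1\frac{dy}{s_1+m^2/y}\le\frac1{s_1},\qquad \int ds_2\,\frac{\zeta^2}{1-z^2}=\frac1{s_1}\ln\Big(1+\frac{s_1}{m^2}\Big)\le\frac1{m^2}.\tag{28}$$

The bound $\zeta\le1/(s_>+m^2)$ gives

$$\int ds_2\,\frac\zeta{s_>}\le\frac1{s_1+m^2}+\int_0^1\frac{dy}{s_1+ym^2}.$$

Now use $sd_\eta\le1$, $sd_S\le1/(s+M^2)\le1/(2M\sqrt s)$, and

$$\int_0^\infty\frac{ds}{(s+a^2)(s+M^2)}\le\frac1{aM}.$$

The three terms of Eq. (27) contribute to $mM\langle d_SV^L,d_\eta V^L\rangle$ at most

$$L\int_0^1\sqrt y\,dy=\frac23L,\qquad \int_1^\infty\frac{\ln y\;dy}{2y^{3/2}}=2,\qquad \frac34(1+2)=\frac94 .$$

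Their sum is $B$, so that

$$\langle d_SV^L,d_\eta V^L\rangle\le\frac B{mM},\qquad \|d_SV^L\|^2\le\frac B{m\bar mM^2}.\tag{29}$$

For $m\le M$, the second inequality follows from the same estimate, with $sd_S\le1/M^2$ on one side. For $m>M$, the bound $\zeta\le1/(s_>+m^2)$ shows that the right-hand side of Eq. (27) is at most $(L/8+3/4)/(m^2s_>)$. The claim then follows from

$$\int\frac{ds_1\,ds_2}{(s_1+M^2)(s_2+M^2)\,s_>}=\frac{\pi^2}{3M^2},\qquad \frac{\pi^2}3\Big(\frac L8+\frac34\Big)\le B .$$

**Transverse part.** Let $\theta$ be the angle between $k$ and $q$. The angular average of $1/p^2$ is $1/\max(k^2,t)$. Since $\sin^2\theta=(3-U_2)/4$, the average of $\sin^2\theta/p^2$ is at most $3/4$ of this. The Cauchy–Schwarz inequality gives

$$\int_p\frac{|V^T|}{p^2}\le\sqrt3\,q\;b\Big(\frac t{m_W^2}\Big),\qquad b(y)=\frac{\ln(1+y)}y+\ln\Big(1+\frac1y\Big).$$

We have $\int_0^\infty b^2\,dy=2\pi^2/3+4\sum_{n\ge1}n^{-3}<12$. Bounding the $\rho$ propagator by $1/m^2$ and $t\Delta$ by $1/t$, we find

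$$\|d_\eta V^T\|\le\frac{6m_W}m,\qquad \|d_SV^T\|\le\frac{6m_W}{mM^2}.\tag{30}$$

The remaining term is $\langle d_SV^T,d_\eta V^L\rangle$. Insert $v_n^T\le\chi/q$ in Eq. (25), and use $(1-zr_2)^2\ge(1-z^2)(1-r_2^2)$. With $\chi_1=\chi(p_1,q)$, this gives

$$K^{TL}\le\frac{\chi_1}{1-z^2}\Big[\theta(t-s_2)\,\frac\zeta t+\theta(s_2-t)\,\frac{\zeta^2}2\Big].$$

By $\zeta/(1-z^2)\le1/m^2$ and Eq. (28), its integral over $s_2$ is at most $3\chi_1/2m^2$. With $\chi\le2t\,m_W^2e_0$ and $sd_S\le1/(2M\sqrt s)$,

$$\langle d_SV^T,d_\eta V^L\rangle\le\frac3{2m^2M}\int_km_W^2E\int_p\frac1{|p|^3(p-k)^2}=\frac3{2m^2M}\int_k\frac{4m_W^2E}{|k|}=\frac{6\pi m_W}{m^2M}.\tag{31}$$

**The bound.** Eqs. (29) and (30) and the triangle inequality give

$$I_{SS}=\|d_SV\|^2\le\frac{\Gamma^2}{m\bar mM^2}.$$

Next, write

$$I_{S\eta}=\langle d_SV^L,d_\eta V^L\rangle+\langle d_SV^T,d_\eta V^L\rangle+\langle d_SV,d_\eta V^T\rangle .$$

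Apply Eq. (29), Eq. (31) and the Cauchy–Schwarz inequality to the three terms in turn. The result is

$$0\le I_{S\eta}\le\frac1{mM}\Big[B+6(\pi+\Gamma)\frac{m_W}m\Big].$$

Substitution in Eq. (22) proves Eq. (11).

**The logarithm.** Set $\mu_2=0$ and let $m=M\to\infty$ at fixed $\hat\mu_1$, $m_R$, $m_I$ and $m_+$, with $\beta\to0$. The $n=0$ term of Eq. (25) gives

$$K\ge\tfrac12\zeta^2(1-t/s_1)(1-t/s_2)\qquad\text{for }t<s_< .$$

For $m_{R,I}^2\ll t\ll M^2$, the integral of this lower bound over $s_1$ and $s_2$ approaches

$$\int_0^\infty\frac{ds}{s+M^2}\int_0^1\frac{dy}{s+M^2/y}=\frac{\pi^2/6-1}{M^2}.$$

In this range $t\Delta\to1/t$, and all other contributions are non-negative. Hence

$$\liminf_{M\to\infty}\frac{|F_{\rm Cocktail}|}L\ge4|\kappa|\hat\mu_1\Big(\frac{\pi^2}6-1\Big).$$

### A.2 KNT model

There is one diagram, with unit symmetry factor. Its vertices are $2f$ twice, $g$ twice and $\lambda_S$ once. Each loop gives $1/16\pi^2$ with our measure. This yields Eq. (13), with

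$$J_a=\int_q\frac{M_a}{q^2+M_a^2}\left[\int_k\frac1{k^2(k^2+m_X^2)\big((k-q)^2+m_S^2\big)}\right]^2 .$$

The inner integral is largest at $m_S=0$, where it equals $b(q^2/m_X^2)/m_X^2$. With $y=M_a/m_X$,

$$m_XJ_a\le y\int_0^\infty\frac{t\,b(t)^2\,dt}{t+y^2}.$$

The right-hand side is eight times the function in Eq. (13) of [10]. That function was found there numerically to have maximum 1.044, so $m_XJ_a<8.4$.

Our prefactor $4\lambda_S/(16\pi^2)^3$ is twice that of [5]. Using theirs would strengthen Eq. (18) by a factor of 16. Eq. (4) in the arXiv version of [10] corresponds to $\lambda_S/[8(4\pi)^3]$. This exceeds the result of the Feynman rules by $2\pi^3\simeq62$, and the factor enters the branching ratios to the fourth power.

### A.3 AKS model

The penguin functions are those of a neutral fermion and a charged scalar, see for example [21]. With $x_a=M_a^2/m_S^2$ and $\omega=y/(1-y)$, they are

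$$d_a=\int_0^1\frac{y^2\,dy}{\omega+x_a},\qquad p_a=\int_0^1\frac{\omega\,y^2\,dy}{\omega+x_a}.$$

The ratio $p_a/d_a$ is the mean of $\omega$ with weight $y^2/(\omega+x_a)$. Its derivative with respect to $x_a$ is minus the covariance of $\omega$ and $1/(\omega+x_a)$. This is strictly positive, since the second quantity is a strictly decreasing function of the first.

For degenerate singlets, exchange of $N$ with a mass insertion gives, up to complex conjugation, the vertex

$$\frac12\,\frac{M_N}{q^2+M_N^2}\,\mathcal O\,SS,\qquad \mathcal O=(Y^TY)_{ij}\,\overline{e^c_{Ri}}\,e_{Rj}.$$

There are two ways to contract this vertex with its conjugate, so $\mathcal L_{\rm eff}=M_N^2D_0\,|\mathcal O|^2/32\pi^2$. Exchange of $\rho$ gives $|h_{ij}\overline{e^c_{Ri}}e_{Rj}|^2/m^2$. Comparing the two gives Eq. (20).
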